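\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}

\title{Ordinary modular forms of large level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F33, 11F11, 11G18, 11R29}
\keywords{Ordinary modular forms, $U(p)$ congruences, trace formula, $p$-rank, class numbers}

\begin{abstract}
We study the existence of $p$-ordinary newforms when the prime $p$ is fixed and the level grows. For $p\ge 5$ we first prove that almost every prime level carries ordinary newforms of all even weights $k\ge 4$, and that their number exceeds any given bound. We then bound the number of ordinary mod $p$ eigensystems of weight $2$ and squarefree level $N$ from below. In particular, the $p$-rank of $X_0(N)$ is $\gg N^{1/4}/\log N$ for infinitely many squarefree $N$ when $p$ is odd, and for at least half of the squarefree $N$ prime to $p$ when $p=3$.
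\end{abstract}

\maketitle

\section{Introduction}

The action of Atkin's operator $U(p)$ governs much of the arithmetic of modular forms modulo a prime $p$. A newform of level prime to $p$ either satisfies the congruence $f\mid U(p)\equiv 0$ modulo a chosen prime above $p$, or is ordinary at that prime. Ordinary forms are the ones which lie in the families of Hida \cite{hida}, and in weight $2$ they account for the $p$-rank of the modular curve $X_0(N)$ in characteristic $p$. It is natural to expect that they are plentiful when the level is large. This leads to the following problem: for a fixed prime $p$ and a given weight, show that large levels carry ordinary newforms, and bound their number from below.

Serre \cite{serre} proved that the eigenvalues of $T_p$ become equidistributed in a real interval as the level grows. It follows that $X_0(N)$ is supersingular at $p$ for only finitely many $N$, but the theorem does not produce an eigenvalue which is a $p$-adic unit. Ordinary forms are usually obtained from congruences which hold in special weights or special levels. The newforms of weight $2$ and level $Np$ give ordinary forms of weight $p+1$ and level $N$. The Eisenstein congruences of Mazur \cite{mazur} give an ordinary newform of weight $2$ and prime level $N$ when $p$ divides the numerator of $(N-1)/12$. For $p=2$, Kedlaya and Medvedovsky \cite{km} obtained many ordinary forms of weight $2$ and prime level from dihedral representations. For odd $p$ this last source is not available, because inertia at $N$ acts unipotently.

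In this paper we use trace formulas modulo $p$. Hartung \cite{hartung} and Horie \cite{horie} deduced the indivisibility of class numbers of imaginary quadratic fields from class number relations and from traces of Hecke operators. We argue in the opposite direction and prove two results. The first one (Theorem \ref{main1}) says that for $p\ge5$ and any $r$, all prime levels outside a set of density zero carry more than $r$ ordinary newforms in every even weight $k\ge 4$. The second one (Theorem \ref{main2}) concerns weight $2$ and a squarefree level $N$ prime to $p$. If $p\ge 5$ and $P$ is the $p$-part of the class number of $\Q(\sqrt{-pN})$, it gives
$$
\gg_{p,P}\ \frac{N^{1/(4P)}}{\log N}
$$
pairwise incongruent ordinary newforms, once $N$ is large in terms of $p$ and $P$. We deduce unconditionally that the exponent $1/4$ is attained for infinitely many squarefree $N$, and for a positive proportion of them when $p=3$. We know of no earlier published lower bound of polynomial size for the $p$-rank of $X_0(N)$ with $p$ odd and $N$ squarefree. Our results do not solve the problem in full. We cannot remove the exceptional set in the first theorem, and we do not obtain an exponent in the second which is uniform over all levels.

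Here is the plan of the paper. Section 2 collects the trace formulas which we need. Section 3 fixes the notation modulo $p$ and contains a lemma on power sums. Section 4 treats the weights $k\ge 4$, and Section 5 treats weight $2$. Section 6 works out an example.

\section{Modular forms and trace formulas}

For an even integer $k\ge 2$ and a squarefree integer $N$, let $\B_k(N)$ be the set of normalized newforms $f=\sum a_n(f)q^n$ of weight $k$ on $\Gamma_0(N)$. Let $w_f=\pm1$ be the eigenvalue of $f$ under the Fricke involution $W_N$. We write $\sigma(n)$ for the sum of the divisors of $n$.

\subsection{Hurwitz class numbers}
For $D>0$ with $D\equiv 0,3\pmod 4$, let $H(D)$ be the Hurwitz class number of discriminant $-D$. We have $6H(D)\in\Z$. The following lemma is a restatement of the formula for the class number of an order.

\begin{lem}\label{conductor}
Let $d>3$ be squarefree. Let $h$ be the class number of $\Q(\sqrt{-d})$ and let $\chi$ be its quadratic character. Then $H(4d)\in\{h,2h,4h\}$. For every odd $a\ge1$ we have $H(4da^2)=c(a)H(4d)$, where $c$ is the multiplicative function given by
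$$
c(\ell^j)=\sigma(\ell^j)-\chi(\ell)\sigma(\ell^{j-1})\qquad (j\ge 1).
$$
\end{lem}

\subsection{Traces of Hecke operators}
Let $P_k(t,n)$ be the coefficient of $X^{k-2}$ in $(1-tX+nX^2)^{-1}$. We use three known special cases of the trace formula.

\begin{thm}\label{trace}
\begin{enumerate}
\item[(i)] If $n$ is not a square, then
$$
\sum_{t^2<4n}(t^2-n)H(4n-t^2)=-\sum_{ab=n}\min(a,b)^3 .
$$
\item[(ii)] If $N$ is prime, $k\ge 4$ is even and $4n<N$, then
$$
\sum_{f\in\B_k(N)}a_n(f)=\frac12\sum_{t^2<4n}P_k(t,n)\left(1-\leg{t^2-4n}{N}\right)H(4n-t^2)+I(n),
$$
where $I(n)=\frac{1}{12}(k-1)(N-1)n^{k/2-1}$ if $n$ is a square and $I(n)=0$ otherwise.
\item[(iii)] If $N$ is squarefree, $\gcd(n,N)=1$ and $4n<N$, then
$$
\sigma(n)-\sum_{f\in\B_2(N)}w_fa_n(f)=\frac12H(4nN).
$$
\end{enumerate}
\end{thm}

Part (i) is the Eichler--Selberg formula for the zero space $S_4(SL_2(\Z))$. Part (ii) is the formula for level $N$ minus twice the formula for level $1$; see \cite[Chapter 12]{cs}. Part (iii) is the formula for the trace of $W_NT_n$ on $S_2(\Gamma_0(N))$; see \cite{sz,popa}. There the elliptic terms are indexed by the multiples $t$ of $N$ with $t^2\le 4nN$, so only $t=0$ occurs. There are no hyperbolic terms, and the oldforms contribute nothing, since $N$ is squarefree.

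\section{Modular forms modulo $p$}

From now on $p$ is an odd prime and all levels are prime to $p$. We fix an embedding $\overline{\Q}\hookrightarrow\overline{\Q}_p$. For an algebraic integer $x$, we denote its reduction by $\overline{x}\in\overline{\F}_p$. The Hecke relations give
\begin{equation}\label{up}
\overline{a_{p^jm}(f)}=\overline{a_p(f)}^{\,j}\ \overline{a_m(f)}\qquad (f\in\B_k(N),\ j\ge 0,\ m\ge1).
\end{equation}

\begin{defn}
A newform $f\in \B_k(N)$ is ordinary if $\overline{a_p(f)}\ne0$. Its mod $p$ eigensystem is the sequence $(\overline{a_\ell(f)})_{\ell\nmid pN}$, indexed by primes. We denote by $e_k(N)$ the number of distinct mod $p$ eigensystems of the ordinary forms in $\B_k(N)$.
\end{defn}

By \eqref{up}, $f$ is ordinary exactly when the reduction of $f\mid U(p)=\sum a_{pn}(f)q^n$ is non-zero. The group ${\rm Gal}(\overline{\Q}_p/\Q_p)$ permutes the ordinary forms in $\B_k(N)$. Hence the set of their eigensystems and the set of their residues $\overline{a_p(f)}$ are both stable under ${\rm Gal}(\overline{\F}_p/\F_p)$. By the Eichler--Shimura relation, the $p$-rank of $X_0(N)$ over $\overline{\F}_p$ is the number of eigenvalues of $T_p$ on $S_2(\Gamma_0(N))$ which are $p$-adic units. It is therefore at least $e_2(N)$.

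The next lemma is a form of the classical Gauss congruences for traces. It is needed in Section 5.

\begin{lem}\label{powersum}
Let $x_1,\dots,x_g$ be the roots, with multiplicity, of a monic polynomial in $\Z[X]$. If $\overline{x_i}=0$ for all $i$, then for every $v\ge0$ we have
$$
\sum_i x_i^{p^v}\equiv 0\pmod{p^{v+1}}.
$$
\end{lem}

\begin{proof}
The polynomial $\prod_i(1-x_iX)$ lies in $1+pX\Z[X]$. Since $p^j/j\in p\Z_p$ for all $j\ge1$, its logarithm lies in $p\Z_p[[X]]$. The coefficient of $X^{p^v}$ in the logarithm is $-p^{-v}\sum_ix_i^{p^v}$.
\end{proof}

\section{Ordinary forms of weight at least four}

In this section $p\ge 5$, so that all the numbers $H(D)$ are $p$-integral. When $p\mid n$, the right side of Theorem \ref{trace}(ii) modulo $p$ depends on $N$ only through Legendre symbols. We shall regard these symbols as independent variables and study the effect of changing one of them.

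\subsection{Admissible discriminants}

\begin{defn}
A positive integer $D\equiv0,3\pmod 4$ is admissible if $\leg{-D}{p}=1$ and $H(D)\not\equiv0\pmod p$.
\end{defn}

Much stronger statements than the following one are known; see for example \cite{brr}. We include a short proof by the method of Hartung \cite{hartung}.

\begin{lem}\label{admissible}
There are infinitely many primes $\ell$ which divide some admissible integer to an odd power.
\end{lem}

\begin{proof}
Suppose that there are only finitely many, and let $M$ be $8$ times their product. Choose a prime $\lambda>4p$ with $\lambda\equiv-1\pmod M$. If $D$ is admissible, the character of $\Q(\sqrt{-D})$ is odd and has conductor dividing $M$. Thus $\lambda$ is inert in this field, and $\leg{-D}{\lambda}\ne1$.

Theorem \ref{trace}(i) with $n=p\lambda$ gives
$$
\sum_{t^2<4p\lambda}t^2H(4p\lambda-t^2)\equiv-2\pmod p.
$$
Hence there is an integer $t$ with $p\nmid t$ such that $D=4p\lambda-t^2$ is positive and $H(D)\not\equiv0\pmod p$. This $D$ is admissible. Since $0<|t|<2\sqrt{p\lambda}<\lambda$, we also have $\leg{-D}{\lambda}=1$, a contradiction.
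\end{proof}

\subsection{Traces attached to sign characters}
Let $\Omega$ be the group of homomorphisms $\varepsilon:\Q^\times\to\{\pm1\}$. It is a product of copies of $\{\pm1\}$ indexed by $-1$ and the primes. Let $\mu$ be its Haar probability measure. For $\varepsilon\in\Omega$, even $k\ge4$ and $n\ge1$, put
$$
\theta_{k,\varepsilon}(n)=\frac12\sum_{t^2<4n}t^{k-2}\bigl(1-\varepsilon(t^2-4n)\bigr)H(4n-t^2)\ \in\ \F_p .
$$
This depends on $k$ only modulo $p-1$, and it is a locally constant function of $\varepsilon$. The following proposition is the main step in the proof of Theorem \ref{main1}.

\begin{prop}\label{measure}
Let $k\ge4$ be even, let $s\ge1$, and let $c_1,\dots,c_s\in\F_p$ with $c_s=1$. Then the closed set
$$
Z=\Big\{\varepsilon\in\Omega\ \Big|\ \sum_{j=1}^sc_j\,\theta_{k,\varepsilon}(p^jm)=0\ \text{ for all } m\ge1\Big\}
$$
has measure zero.
\end{prop}

\begin{proof}
For a prime $\ell$, define $\eta_\ell\in\Omega$ by $\eta_\ell(x)=(-1)^{v_\ell(x)}$. Let $\ell>p^{2s}$ be one of the primes given by Lemma \ref{admissible}. We claim that $Z\cap\eta_\ell Z$ is empty. For any $\varepsilon\in\Omega$ we have
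\begin{equation}\label{flip}
\theta_{k,\varepsilon\eta_\ell}(n)-\theta_{k,\varepsilon}(n)
=\sum_{\substack{t^2<4n\\ v_\ell(4n-t^2)\ {\rm odd}}}t^{k-2}\,\varepsilon(t^2-4n)\,H(4n-t^2).
\end{equation}
Suppose that $p\mid n$. Since $k>2$, a non-zero term in \eqref{flip} has $p\nmid t$, and so $4n-t^2$ is admissible.

Let $D_0$ be the least admissible integer with $v_\ell(D_0)$ odd. The congruence $t^2\equiv-D_0\pmod{4p^s}$ is solvable, and its solutions are prime to $p$. They are permuted by $t\mapsto-t$ and $t\mapsto t+2p^s$. So there is a solution $t_0$ with $0<t_0<p^s$. Put
$$
m=\frac{D_0+t_0^2}{4p^s}.
$$
We have $t_0^2<\ell\le D_0$. If $1\le j<s$, then $4p^jm<2D_0/p<D_0$, and therefore \eqref{flip} vanishes for $n=p^jm$. If $n=p^sm$, a non-zero term in \eqref{flip} corresponds to a multiple $D=4n-t^2$ of $\ell$ with
$$
D_0\le D\le D_0+t_0^2<D_0+\ell .
$$
Thus $D=D_0$ and $t=\pm t_0$. It follows that
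$$
\sum_{j=1}^sc_j\bigl(\theta_{k,\varepsilon\eta_\ell}(p^jm)-\theta_{k,\varepsilon}(p^jm)\bigr)=2t_0^{k-2}\varepsilon(-D_0)H(D_0)\ne0 .
$$
Hence $\varepsilon$ and $\varepsilon\eta_\ell$ cannot both lie in $Z$, which proves the claim.

The claim holds for infinitely many $\ell$, and $\eta_\ell\to1$ in $\Omega$ as $\ell\to\infty$. Translation is continuous on $L^1(\Omega,\mu)$, so $\mu(Z\cap\eta_\ell Z)\to\mu(Z)$. Therefore $\mu(Z)=0$.
\end{proof}

\subsection{Almost all levels}
We can now prove our first main result.

\begin{thm}\label{main1}
Let $p\ge5$ be a prime and let $r\ge0$ be an integer. There is a set of primes $N$ of natural density one with the following property. For every even $k\ge4$, the residues $\overline{a_p(f)}$ with $f\in\B_k(N)$ take more than $r$ distinct non-zero values. In particular, $\B_k(N)$ contains more than $r$ ordinary forms.
\end{thm}

\begin{proof}
For an odd prime $N$, let $\varepsilon_N\in\Omega$ be the character which agrees with $\leg{\cdot}{N}$ on the integers prime to $N$ and satisfies $\varepsilon_N(N)=1$. If $p\mid n$, then $P_k(t,n)\equiv t^{k-2}$ and $I(n)\equiv0\pmod p$. So by Theorem \ref{trace}(ii),
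\begin{equation}\label{tracemodp}
\sum_{f\in\B_k(N)}\overline{a_n(f)}=\theta_{k,\varepsilon_N}(n)\qquad(p\mid n,\ 4n<N).
\end{equation}

Call $N$ exceptional if the stated property fails for some $k$, and put $s=r+1$. For such $N$ and $k$, the non-zero residues $\overline{a_p(f)}$ form a Galois stable set with at most $r$ elements. Hence there is a monic polynomial
$$
Q(X)=\sum_{j=1}^sc_jX^j\in\F_p[X]
$$
which vanishes at $\overline{a_p(f)}$ for every $f\in\B_k(N)$. By \eqref{up} and \eqref{tracemodp}, whenever $4p^sm<N$ we have
\begin{equation}\label{relation}
\sum_{j=1}^sc_j\,\theta_{k,\varepsilon_N}(p^jm)=\sum_{f\in\B_k(N)}Q\bigl(\overline{a_p(f)}\bigr)\,\overline{a_m(f)}=0 .
\end{equation}

There are finitely many choices for $Q$ and for $k$ modulo $p-1$. For $M\ge1$, let $Y_M$ be the set of $\varepsilon\in\Omega$ such that, for at least one of these choices, $\sum_jc_j\theta_{k,\varepsilon}(p^jm)=0$ for all $m\le M$. By Proposition \ref{measure}, $\mu(Y_M)\to0$ as $M\to\infty$. By \eqref{relation}, every exceptional $N>4p^sM$ has $\varepsilon_N\in Y_M$. Membership in $Y_M$ depends on finitely many coordinates. So by quadratic reciprocity and Dirichlet's theorem, the primes $N$ with $\varepsilon_N\in Y_M$ have density $\mu(Y_M)$. Letting $M\to\infty$, we see that the exceptional primes have density zero.
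\end{proof}

The theorem has the following consequences.

\begin{cor}
Let $p\ge5$ be a prime and let $r\ge1$.
\begin{enumerate}
\item[(i)] For a set of primes $N$ of density one and for every even $k\ge4$, there is an ordinary $f\in\B_k(N)$ with $[\F_p(\overline{a_p(f)}):\F_p]>r$.
\item[(ii)] For all integers $N$ prime to $p$ outside a set of density zero and for every even $k\ge4$, the operator $T_p$ on $S_k(\Gamma_0(N))$ has more than $r$ eigenvalues which are $p$-adic units.
\end{enumerate}
\end{cor}

\begin{proof}
Only finitely many elements of $\overline{\F}_p$ have degree at most $r$, and this gives (i). The sum of the reciprocals of the primes in Theorem \ref{main1} diverges. Hence almost every integer is divisible by one of them, and this gives (ii).
\end{proof}

\section{Ordinary forms of weight two}

In this section $p$ is any odd prime. Let $d>3$ be a squarefree integer such that $p$ does not split in $K=\Q(\sqrt{-d})$. Let $h$, $\chi$ and $c$ be as in Lemma \ref{conductor}. We put
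$$
\delta=\gcd(d,p),\qquad N=d/\delta,
$$
and we let $P=p^v$ be the exact power of $p$ dividing $h$. Every squarefree $N>1$ prime to $p$ arises in this way, since we may take $d=pN$.

Let $\T$ be the polynomial ring over $\Z$ in variables $T_\ell$, indexed by the primes $\ell\nmid N$. It has a basis $T_m$, $\gcd(m,N)=1$, which satisfies
\begin{equation}\label{hecke}
T_mT_{m'}=\sum_{b\mid\gcd(m,m')}b\,T_{mm'/b^2}.
\end{equation}
Each $f\in\B_2(N)$ gives a ring homomorphism $x\mapsto x(f)$ on $\T$ with $T_m(f)=a_m(f)$. There is also the Eisenstein homomorphism $x\mapsto x(E)$ with $T_m(E)=\sigma(m)$. We define
$$
\Lambda(x)=x(E)-\sum_{f\in\B_2(N)}w_f\,x(f).
$$
Theorem \ref{trace}(iii) and Lemma \ref{conductor} show that
\begin{equation}\label{explicit}
\Lambda(T_{\delta a^2})=\tfrac12H(4d)\,c(a)\qquad\text{if }\gcd(a,2N)=1\text{ and }4\delta a^2<N.
\end{equation}
Thus on these operators $\Lambda$ is an explicit functional multiplied by a single class number.

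\subsection{A functional on the Hecke algebra}
Let $R\subset\T$ be the span of the $T_{a^2}$ with $\gcd(a,2pN)=1$. By \eqref{hecke} it is a subring. Let $\tau:R\to\Z$ be the linear map with $\tau(T_{a^2})=c(a)$. Put $u_1=1$, and put $u_\ell=T_{\ell^2}-c(\ell)$ for each prime $\ell\nmid2pN$.

\begin{lem}\label{tau}
\begin{enumerate}
\item[(i)] For $i\ne j$ we have $\tau(u_iu_j)=0$. Moreover $\tau(u_1^2)=1$ and
$$
\tau(u_\ell^2)=\begin{cases}2\ell^2&\text{if }\chi(\ell)=1,\\ 2(\ell^2-1)&\text{if }\chi(\ell)=-1.\end{cases}
$$
\item[(ii)] For every $y\in R$ we have $\tau(y^p)\equiv\tau(y)\pmod p$.
\end{enumerate}
\end{lem}

\begin{proof}
Write formally $T_\ell=\alpha+\beta$ with $\alpha\beta=\ell$. For $j\ge1$ put
$$
S_{\ell,j}=\alpha^{2j}+\beta^{2j}=T_{\ell^{2j}}-\ell\,T_{\ell^{2j-2}}.
$$
The products $\prod S_{\ell,j_\ell}$ over finite sets of primes $\ell\nmid2pN$ form a basis of $R$. The function $c$ is multiplicative, and $c(\ell^j)-\ell c(\ell^{j-1})=1-\chi(\ell)$ for all $j\ge1$. Therefore
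\begin{equation}\label{product}
\tau\Big(\prod S_{\ell,j_\ell}\Big)=\prod\bigl(1-\chi(\ell)\bigr).
\end{equation}
Since $u_\ell=S_{\ell,1}-(1-\chi(\ell))$, we get $\tau(u_iu_j)=0$ for $i\ne j$. Since $S_{\ell,1}^2=S_{\ell,2}+2\ell^2$, we get
$$
\tau(u_\ell^2)=2\ell^2+(1-\chi(\ell))-(1-\chi(\ell))^2 .
$$
This proves (i).

Both sides of (ii) are additive modulo $p$, so it is enough to take $y$ in the above basis. The binomial theorem gives $S_{\ell,j}^p\equiv S_{\ell,pj}\pmod{pR}$. The right side of \eqref{product} does not depend on the exponents $j_\ell$, and (ii) follows.
\end{proof}

\subsection{The lower bound}
Our second main result is the following.

\begin{thm}\label{main2}
Let $p$, $K$, $N$ and $P$ be as above. Let $L$ be the set of primes $\ell\nmid2pN$ such that
$$
4(p^2\ell^4)^P<N
$$
and such that $\ell$ splits in $K$ or $\ell^2\not\equiv1\pmod p$. Then $e_2(N)\ge|L|$. In particular, the $p$-rank of $X_0(N)$ is at least $|L|$.
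\end{thm}

\begin{proof}
Suppose that $e_2(N)<|L|$, and put $J=\{1\}\cup L$. Consider the linear conditions on a vector $(b_i)_{i\in J}$ which say that the reduction of $u=\sum b_iu_i$ vanishes at $E$ and at every ordinary $f\in\B_2(N)$. There are at most $e_2(N)+1<|J|$ distinct conditions, and they are permuted by ${\rm Gal}(\overline{\F}_p/\F_p)$. Hence they have a non-zero solution over $\F_p$. We lift it to integers $b_i$ and choose $j\in J$ with $p\nmid b_j$. Put
$$
y=u\,u_j\in R,\qquad n=p^2/\delta,\qquad x=T_n\,y .
$$
By Lemma \ref{tau}(i) and the definition of $L$,
\begin{equation}\label{unit}
\tau(y)=b_j\,\tau(u_j^2)\not\equiv0\pmod p.
\end{equation}
We shall compute the $p$-adic valuation of $\Lambda(x^P)$ in two ways.

If $f\in\B_2(N)$ is ordinary, then $\overline{u(f)}=0$. If it is not, then $\overline{T_n(f)}=0$ by \eqref{up}. So $\overline{x(f)}=0$ for every $f\in\B_2(N)$. The algebraic integers $w_fx(f)$ are permuted by ${\rm Gal}(\overline{\Q}/\Q)$, and $w_f^P=w_f$ because $P$ is odd. Lemma \ref{powersum} therefore shows that $p^{v+1}$ divides $\sum_fw_fx(f)^P$. Since $p\mid x(E)$ and $P\ge v+1$, it also divides $x(E)^P$. Thus
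\begin{equation}\label{divisible}
\Lambda(x^P)\equiv0\pmod{p^{v+1}}.
\end{equation}

On the other hand, by \eqref{hecke} we can write
$$
T_n^P=\sum_{i=0}^{g}\gamma_i\,T_{\delta p^{2i}},
$$
where $\delta p^{2g}=n^P$, $\gamma_g=1$ and $\gamma_i\in p\Z$ for $i<g$. Let $\ell_0$ be the largest prime in $L$. Then $y^P$ is an integral combination of operators $T_{a^2}\in R$ with $a^2\le\ell_0^{4P}$. Since $4n^P\ell_0^{4P}<N$, formula \eqref{explicit} applies to every term of $x^P=T_n^Py^P$. We obtain
$$
\Lambda(x^P)=\tfrac12H(4d)\Big(\sum_{i=0}^g\gamma_i\,c(p^i)\Big)\tau(y^P).
$$
The middle factor is congruent to $c(p^g)$ modulo $p$. This is $1$ if $g=0$, and it is congruent to $1-\chi(p)\in\{1,2\}$ if $g\ge1$. By Lemma \ref{tau}(ii) and \eqref{unit}, the last factor is also prime to $p$. By Lemma \ref{conductor}, the first factor has valuation $v$. Hence $\Lambda(x^P)$ has valuation exactly $v$, which contradicts \eqref{divisible}.
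\end{proof}

To apply the theorem we recall two results on class numbers. Horie \cite{horie} proved that for every odd prime $p$ there are infinitely many imaginary quadratic fields in which $p$ does not split and whose class number is prime to $p$. By the theorem of Davenport and Heilbronn \cite{dh}, the mean size of the $3$-torsion subgroup of the class group of imaginary quadratic fields, ordered by discriminant, is $2$. The mean is unchanged if local conditions are imposed at finitely many primes \cite{bv}.

\begin{cor}
\begin{enumerate}
\item[(i)] Let $p\ge5$. If $N$ is large in terms of $p$ and $P$, then
$$
e_2(N)\gg_{p,P}N^{1/(4P)}/\log N .
$$\item[(ii)] Let $p=3$. There is an absolute constant $C>0$ such that
$$
e_2(N)\ge C\,N^{1/4}/\log N
$$
for a set of $N$ of lower density at least $1/2$ among the squarefree integers prime to $3$.
\item[(iii)] For every odd prime $p$ there are infinitely many squarefree $N$ prime to $p$ with $e_2(N)\gg_pN^{1/4}/\log N$.
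\end{enumerate}
The same bounds hold for the $p$-rank of $X_0(N)$.
\end{cor}

\begin{proof}
For $p\ge5$, the primes $\ell\not\equiv\pm1\pmod p$ have positive density, and only $O(\log N)$ primes divide $N$. So (i) follows from Theorem \ref{main2} and the prime number theorem for arithmetic progressions.

For (ii) we take $K=\Q(\sqrt{-3N})$. We apply the mean value theorem to the fields ramified at $3$, separately for those ramified and those unramified at $2$. In each case the discriminant is a fixed multiple of $N$. A non-trivial $3$-torsion subgroup has at least $3$ elements. Hence $P=1$ for a set of $N$ of lower relative density at least $1/2$.

It remains to find split primes. Let $X$ be large, put $A=(X/100)^{1/4}$, and let
$$
\Sigma(N)=\sum_{5\le\ell\le A}\leg{-3N}{\ell}.
$$
For distinct odd primes $\ell$ and $\ell'$, any partial sum of the character $\leg{\cdot}{\ell\ell'}$ is at most $\ell\ell'$ in absolute value. Therefore
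$$
\sum_{N\le X}\Sigma(N)^2\le X\pi(A)+\pi(A)^2A^2 .
$$
Thus $|\Sigma(N)|\le\pi(A)/4$ for all but $O(X/\pi(A)+A^2)=o(X)$ integers $N\le X$. For the remaining squarefree $N\in(X/2,X]$ prime to $3$, at least $\frac38\pi(A)-O(\log X)$ primes $5\le\ell\le A$ split in $K$. They satisfy $36\ell^4<N$, so they belong to $L$ when $P=1$. This proves (ii).

Finally, (iii) follows from (ii) if $p=3$, and from (i) and Horie's theorem if $p\ge5$.
\end{proof}

\section{An example}

We illustrate Section 4 with $p=5$ and $k=4$. For a prime $N>40$, put $\iota_D=1$ if $\leg{-D}{N}=-1$ and $\iota_D=0$ otherwise. We need the following class numbers.

\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
$D$ & $4$ & $11$ & $16$ & $19$ & $24$ & $31$ & $36$ & $39$\\
\hline
$H(D)$ & $1/2$ & $1$ & $3/2$ & $1$ & $2$ & $3$ & $5/2$ & $4$\\
\hline
\end{tabular}
\end{center}

\medskip
\noindent Formula \eqref{tracemodp} with $n=5$ and $n=10$ gives
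\begin{align*}
\sum_{f\in\B_4(N)}a_5(f)&\equiv2(\iota_{19}-\iota_{11}-\iota_4)\pmod5,\\
\sum_{f\in\B_4(N)}a_{10}(f)&\equiv2(4\iota_{39}+2\iota_{31}+2\iota_{24}+3\iota_4)\pmod5 .
\end{align*}
If $\B_4(N)$ contains no ordinary form, both sums vanish modulo $5$. The six quadratic characters which occur are independent, and both right sides vanish for exactly $4$ of the $64$ choices of the $\iota_D$. So these two traces already give a $5$-ordinary newform of weight $4$ for a set of prime levels of density $15/16$.

\begin{rmk}
No computation with a fixed finite set of traces can remove the exceptional set in Theorem \ref{main1}. Indeed $\theta_{k,\varepsilon}$ vanishes identically for the trivial character $\varepsilon$, and every neighbourhood of this character contains $\varepsilon_N$ for a set of primes $N$ of positive density.
\end{rmk}

\end{document}
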